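\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calq}{{\mathcal Q}}
\newcommand{\bbba}{{\mathbb A}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{sit}[defn]{}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
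\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title[Hochschild Cohomology of Invariant Rings]{Hochschild Cohomology of
Invariant Rings:\\ The Exact Range of Comparison\\
--- with Applications to Differential Forms ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act tamely on a commutative noetherian algebra $S$, and
let $c$ be the depth of $S$ along the locus where the action is not free.
Buchweitz proved that $\Hoch^i(S)^G\cong\Hoch^i(S^G)$ for $i\le c-2$. We extend
this to $i\le c-1$, under fewer hypotheses. For smooth $S$ and $c\ge2$ we then
settle all remaining degrees: whatever the action, the two modules differ for
every $i\ge c$. The proof shows that the Hochschild homology of a singular
graded algebra has no gaps, and it answers Fogarty's question on invariant
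differential forms for all finite groups acting tamely.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

If a finite group $G$ acts freely on an affine scheme $\Spec S$, the Hochschild
cohomology of the invariant ring $R=S^G$ is the invariant part of that of $S$.
In the presence of fixed points one expects this to survive in low degrees, up
to a bound set by the depth $c$ of $S$ along the locus where the action is not
free.

For tangent cohomology such a statement goes back to M.~Schlessinger
\cite{Sch}. For Hochschild cohomology it is the main application of
R.-O.~Buchweitz's theory of Morita contexts. He proved in \cite[Thm.~7.5]{Buc}
that
\[
\Hoch^i(S)^G\cong\Hoch^i(R)\quad\text{for $i\le c-2$,}
\]
if $|G|$ is invertible and some finiteness conditions hold. In degree $c-1$ he
obtained an injection, whose cokernel he showed to vanish for smooth surfaces
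\cite[Cor.~7.6]{Buc}. We know of no later improvement of this range. Higher
degrees have been studied for special classes, notably the tangent cohomology
of rational surface singularities by Altmann--Stevens \cite{ASt} and the
Hochschild cohomology of toric varieties by Filip \cite{Fil}.

Here we find the exact range. Restriction of cochains defines a homomorphism
$\rho^i\colon\Hoch^i(S)^G\to\Hoch^i(R)$. For a tame action on any noetherian
algebra that is projective over the base ring, $\rho^i$ is bijective for
$i\le c-1$ and injective for $i=c$, see \ref{thm:general}. Our main result,
\ref{thm:main}, states that for $S$ smooth over a field of any characteristic,
and for every tame action with $2\le c<\infty$,
\[
\Hoch^i(S)^G\cong\Hoch^i(R)\quad\Longleftrightarrow\quad i\le c-1\,.
\]
Thus the bound is attained by each such action, and the isomorphism never
reappears in a higher degree.

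Section 1 contains the positive half. It is a short depth argument in the
manner of \cite{Sch,Buc}, applied to a relative Hochschild complex that has no
homology in degree zero; this accounts for the additional degree. (For smooth
$S$ in characteristic zero that degree could also be extracted from the Hodge
decomposition of \cite{GSc}.) An example shows that the theorem is false for
wild actions, already in degree $2$ and for arbitrarily large $c$.

The negative half takes up the rest of the paper. In Section 2 we deform the
diagonal of a graded algebra to the graph of its grading automorphism. It
follows that Hochschild homology is bounded below by Betti numbers, and that
for a singular graded algebra it vanishes in no degree, see \ref{thm:nogaps}.
The theorems of Avramov--Vigu\'e-Poirrier \cite{AVP} and Avramov--Iyengar
\cite{AIy}, which need no grading and whose cycles we use, exclude vanishing in
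two degrees of different parity.

This leaves finitely many degrees for Gorenstein quotients, and these lead to
differential forms. J.~Fogarty \cite{Fog} asked whether the quotient of a
smooth variety is smooth precisely when all invariant forms come from K\"ahler
forms on the quotient; see the introduction of \cite{Jam}. Brion \cite{Bri}
proved that this holds for smooth quotients. Jamet \cite{Jam} proved the
converse for finite abelian groups, and showed in general that the property
for $j$--forms forces the singular locus to have codimension greater than
$j+1$. In Section 3 we treat all fixed point free groups, using Zassenhaus's
structure theorem.

Section 4 combines these results for isolated quotient singularities. Section 5
deduces the main theorem, the sharpness of Schlessinger's range for every
action, and the answer to Fogarty's question for finite groups.

\section{The Restriction Homomorphism}

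\begin{sit}
Algebras are commutative and defined over a ring $K$, and unadorned tensor
products are over $K$. For an algebra $A$ and an $A$--module $M$, regarded as a
symmetric bimodule, $C(A,M)$ denotes the Hochschild chain complex, with
$C_n(A,M)=M\otimes A^{\otimes n}$, and $C^*(A,M)$ the cochain complex. Their
(co)homology is $\Hoch_*(A,M)$ and $\Hoch^*(A,M)$, and we omit $M$ if $M=A$.
For an \'etale homomorphism $A\to A'$, the natural map
\begin{equation}\label{eq:etale}
A'\otimes_A\Hoch_*(A)\lto\Hoch_*(A')
\end{equation}
is bijective by \cite[Thm.~0.1]{WGe}.
\end{sit}

\begin{sit}\label{sit:setup}
In this section $S$ is a noetherian $K$--algebra that is projective as a
$K$--module, $G$ is a finite group acting by $K$--algebra automorphisms, and
$R=S^G$. Let $\fa_g$ be the ideal generated by all $g(s)-s$ with $s\in S$, and
set
\[
\fb=\bigcap_{g\ne1}\fa_g\,,\qquad c=\depth(\fb,S)\,.
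\]
The action is free precisely off $V(\fb)$, and $c=\infty$ if $\fb=S$. For
$r\in\fb\cap R$, the extension $R_r\subseteq S_r$ is Galois, hence finite
\'etale, by \cite[Thm.~1.3]{CHR}. Moreover, $\fb$ and $(\fb\cap R)S$ have the
same radical, since $s\in\fb$ is a root of $\prod_g(X-g(s))$, whose lower
coefficients lie in $\fb\cap R$.
\end{sit}

\begin{defn}
The action is {\em tame\/} if $\sum_g g(s_0)=1$ for some $s_0\in S$. This holds
whenever $|G|$ is invertible in $S$.
\end{defn}

For a tame action, $x\mapsto\sum_g g(s_0x)$ projects each module over the skew
group ring naturally onto its invariants. Taking invariants is therefore exact
on such modules, and $R$ is a direct summand of $S$, thus projective over $K$.

\begin{remark}
Under the assumptions of \cite[7.4]{Buc}, our $c$ is the number used there,
namely the depth of the Noether different $\theta$. Indeed, let
$\sum s_i\otimes s_i'\in S\otimes_RS$ commute with $S$. Then $\fa_g$
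annihilates $\sum s_ig(s_i')$. The assumptions say that $\fa_g$ has zero
annihilator for $g\neq1$, so $\sum s_is_i'=\sum s_i(s_i'-g(s_i'))\in\fa_g$.
Hence $\theta\subseteq\fb$. Conversely, each $r\in\fb\cap R$ has a power in
$\theta$, as $R_r\subseteq S_r$ is separable and $S$ is finite over $R$.
\end{remark}

The comparison is governed by the mapping cone
\[
Q=\operatorname{cone}\bigl(C(R,S)\to C(S,S)\bigr)\,,
\]
a complex of $S$--modules with a compatible action of $G$.

\begin{lemma}\label{lem:Q}
One has $H_0(Q)=0$ and $H_1(Q)\cong\Omega_{S/R}$. Every element of $H_*(Q)$ is
annihilated by a power of $\fb$.
\end{lemma}

\begin{proof}
The map $\Hoch_j(R,S)\to\Hoch_j(S)$ is the identity of $S$ for $j=0$, and it is
$S\otimes_R\Omega_{R/K}\to\Omega_{S/K}$ for $j=1$. This gives the first two
claims. For $r\in\fb\cap R$, both $R\to S_r$ and $S\to S_r$ are \'etale. By
\eqref{eq:etale}, the homology of either $C(R,S)_r$ or $C(S,S)_r$ maps
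isomorphically onto $\Hoch_*(S_r)$. So $Q_r$ is acyclic, and the last claim
follows from \ref{sit:setup}.
\end{proof}

\begin{prop}\label{prop:restrict}
Assume that $R$ is projective over $K$. Then $\Hoch^i(S)\to\Hoch^i(R,S)$ is
bijective for $i<c$. For $c<\infty$ there is a $G$--equivariant exact sequence
\[
0\to\Hoch^c(S)\to\Hoch^c(R,S)\to\Ext^c_S(\Omega_{S/R},S)\to\Hoch^{c+1}(S)
\to\Hoch^{c+1}(R,S)\,.
\]
\end{prop}

\begin{proof}
Set $E^i=H^i(\Hom_S(Q,S))$. As $\Hom_S(C(R,S),S)=C^*(R,S)$, there is a long
exact sequence
\begin{equation}\label{eq:les}
\cdots\to E^i\to\Hoch^i(S)\to\Hoch^i(R,S)\to E^{i+1}\to\cdots\,,
\end{equation}
and as $Q$ consists of projective $S$--modules, there is a spectral sequence
\begin{equation}\label{eq:ss}
\Ext^p_S(H_q(Q),S)\Longrightarrow E^{p+q}\,.
\end{equation}
For $p<c$, no associated prime of the $p$th term in a minimal injective
resolution of $S$ contains $\fb$. By \ref{lem:Q}, the terms in \eqref{eq:ss}
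thus vanish unless $p\ge c$ and $q\ge1$. Hence $E^i=0$ for $i\le c$, and
$E^{c+1}\cong\Ext^c_S(\Omega_{S/R},S)$.
\end{proof}

\begin{sit}
An invariant cochain $S^{\otimes n}\to S$ maps $R^{\otimes n}$ into $R$. The
resulting morphism $C^*(S,S)^G\to C^*(R,R)$ respects cup products and insertion
of cochains into one another. For a tame action it therefore induces a
homomorphism of Gerstenhaber algebras
\[
\rho\colon\Hoch^*(S)^G\lto\Hoch^*(R)\,.
\]
\end{sit}

\begin{theorem}\label{thm:general}
If the action in \ref{sit:setup} is tame, then $\rho^i$ is bijective for
$i\le c-1$. For $c<\infty$ there is an exact sequence
\[
0\to\Hoch^c(S)^G\xrightarrow{\rho}\Hoch^c(R)\to\Ext^c_S(\Omega_{S/R},S)^G
\to\Hoch^{c+1}(S)^G\xrightarrow{\rho}\Hoch^{c+1}(R)\,.
\]
\end{theorem}

\begin{proof}
Take invariants in \ref{prop:restrict}, and use $C^*(R,S)^G=C^*(R,R)$.
\end{proof}

In particular, the finite length summand in \cite[Cor.~7.6]{Buc} is zero in
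every dimension. For smooth algebras the cokernel of $\rho$ is intrinsic to
$R$. Write $D^i(R)\subseteq\Hoch^i(R)$ for the torsion submodule, that is, the
set of elements annihilated by a non-zerodivisor.

\begin{cor}\label{cor:split}
Let $K$ be a field and $S$ smooth of finite type over $K$. If the action is
tame and $c\ge2$, then $\rho$ is injective, and for every $i$
\[
\Hoch^i(R)=\rho(\Hoch^i(S)^G)\oplus D^i(R)\,,\qquad D^i(R)\cong(E^{i+1})^G\,.
\]
\end{cor}

\begin{proof}
The $S$--module $\Hoch^i(S)\cong\bigwedge^i\Der_K(S)$ is projective by the
Hochschild--Kostant--Rosenberg theorem. The modules $E^i$ are finitely
generated and, by \eqref{eq:ss}, supported in $V(\fb)$. Since $c\ge2$, both
$\Hom_S$ and $\Ext^1_S$ from any $E^j$ to $\Hoch^i(S)$ vanish. So
\eqref{eq:les} breaks into split short exact sequences, and the torsion
submodule of $\Hoch^i(R,S)$ is a $G$--stable complement to $\Hoch^i(S)$. Now
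take invariants.
\end{proof}

Tameness cannot be omitted from \ref{thm:general}.

\begin{example}\label{ex:wild}
Let $K$ be a field of characteristic $2$, and let $G=\{1,\sigma\}$ act on
$S=K[x_1,y_1,\dots,x_n,y_n]$ by exchanging $x_i$ and $y_i$. Here $c=n$, and we
take $n\ge3$. By \ref{prop:restrict} we still have a comparison map
$\Hoch^2(R)\to\Hoch^2(R,S)^G\cong\Hoch^2(S)^G$. We claim that it is not
surjective.

Put $x=x_1$, $y=y_1$. The class of $\partial_x\cup\partial_y$ is invariant,
since $\partial_x\cup\partial_y+\partial_y\cup\partial_x$ is the coboundary
$\delta(\partial_x\partial_y)$. Suppose that
$\partial_x\cup\partial_y+\delta\psi$ maps $R\otimes R$ into $R$ for some
linear map $\psi\colon R\to S$. Applying $1+\sigma$ to its values shows that
$\vartheta=\partial_x\partial_y+\psi+\sigma\psi$ is a derivation $R\to S$. It
extends to $S$ by \ref{prop:restrict}, so $\vartheta(xy)$ vanishes at the
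origin. But $\vartheta(xy)=1+(1+\sigma)\psi(xy)$ takes the value $1$ there.
\end{example}

\section{Hochschild Homology of Graded Algebras}

In this section the base is a field $k$. We let $A=\bigoplus_{w\ge0}A_w$ be a
finitely generated graded algebra with $A_0=k$ and maximal ideal $\fm=A_{>0}$,
and $M$ a finitely generated graded $A$--module. The internal degree $|a|$ is
called the {\em weight}.

\begin{sit}
Let $\calo$ be a discrete valuation ring with uniformizer $\pi$, residue field
$k$ and fraction field $F$. By a {\em family\/} we mean a complex $\calc$ of
graded $\calo$--modules whose terms are free of finite rank in each weight. Its
fibres are $\overline\calc=\calc/\pi\calc$ and $\calc_F=F\otimes_\calo\calc$.
\end{sit}

\begin{lemma}\label{lem:family}
Let $\calc$ be a family.
\begin{enumerate}
\item One has $\dim_kH_n(\overline\calc)_w\ge\dim_FH_n(\calc_F)_w$ for all $n$
and $w$.
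\item Suppose that $H_n(\calc_F)=0$ and $H_{n-1}(\overline\calc)=0$. If $\cald$
is a family with $H_n(\cald)$ torsion free, then every morphism
$\calc\to\cald$ induces zero on $H_n(\overline\calc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the natural exact sequences
\[
0\to H_n(\calc)/\pi H_n(\calc)\to H_n(\overline\calc)\to
\{z\in H_{n-1}(\calc)\mid\pi z=0\}\to0\,.
\]
They give (1) at once. In (2), Nakayama's lemma yields $H_{n-1}(\calc)=0$, so
$H_n(\calc)$ maps onto $H_n(\overline\calc)$. As $H_n(\calc)$ is torsion, it
maps to zero in $H_n(\cald)$.
\end{proof}

\begin{sit}\label{sit:twist}
Now take $\calo=k[\lambda]_{(\lambda-1)}$, so that $F=k(\lambda)$. Twisting one
of the two actions on $M$ by the automorphism $a\mapsto\lambda^{|a|}a$ gives a
Hochschild complex $\calc(A,M)$ over $\calo$. Its terms are
$\calo\otimes M\otimes A^{\otimes n}$, and its differential is
$b=\sum_{i=0}^n(-1)^ib_i$, where $b_0,\dots,b_{n-1}$ are the usual face maps
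and
\[
b_n(m\otimes a_1\otimes\cdots\otimes a_n)=
\lambda^{|a_n|}a_nm\otimes a_1\otimes\cdots\otimes a_{n-1}\,.
\]
This is a family with special fibre $C(A,M)$. The twist has no effect for
$M=k$, so that $H_*(\calc(A,k))=\calo\otimes\Tor^A_*(k,k)$ is torsion free.
\end{sit}

The next computation rests on the known fact that an automorphism acts
trivially on the Hochschild homology twisted by it; compare \cite{GJo}.

\begin{prop}\label{prop:generic}
There are graded isomorphisms $H_n(\calc(A,M)_F)\cong F\otimes\Tor^A_n(M,k)$.
In particular, the homology of $\calc(A,A)_F$ is $F$, in degree and weight
zero.
\end{prop}

\begin{proof}
On $\calc_n(A,A)_F$ define
\[
\tau(a_0\otimes\cdots\otimes a_n)=
\lambda^{|a_n|}a_n\otimes a_0\otimes\cdots\otimes a_{n-1}\,,\qquad
\kappa=1-(-1)^n\tau\,.
\]
One has $b_0\tau=b_n$ and $b_i\tau=\tau b_{i-1}$ for $1\le i\le n$. Hence
$b\kappa=\kappa b'$, where $b'=\sum_{i<n}(-1)^ib_i$ is the acyclic bar
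differential. In weight $w$ we have $((-1)^n\tau)^{n+1}=\lambda^w$, so $\kappa$
is invertible for $w>0$. Thus $\calc(A,A)_F$ is acyclic in positive weights. In
weight zero it is the Hochschild complex of $F$ over $F$.

As $A$ is commutative, $b$ is linear for the action of $A$ on the first factor.
So $\calc(A,A)_F$ is a graded free resolution of $F$ over $F\otimes A$. Finally,
$\calc(A,M)=M\otimes_A\calc(A,A)$.
\end{proof}

Set $e=\dim_k\fm/\fm^2$, and call an integer $n\ge0$ {\em special\/} if
$n\le e$ or $n\equiv e\pmod 2$. The following lemma is contained in the proof
of \cite[Thm.~2.3]{AIy}; see also \cite{AVP}. We recall the argument.

\begin{lemma}\label{lem:cycles}
If $A$ is not a polynomial ring, then $\Hoch_n(A)\to\Hoch_n(A,k)$ is nonzero
for each special $n$.
\end{lemma}

\begin{proof}
Write $A=k[x_1,\dots,x_e]/I$, and let $f$ belong to a minimal homogeneous
generating set of $I\neq0$. Expand $f(x)-f(x')=\sum_if_i(x,x')(x_i-x_i')$.
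Adjoin to $A\otimes A$ exterior variables $\xi_i$ of degree $1$ and a divided
power variable $\eta$ of degree $2$, with $\partial\xi_i=x_i-x_i'$ and
$\partial\eta=\sum_if_i\xi_i$. The resulting free complex has $H_0=A$, so it
admits a comparison map $\gamma$ to the bar resolution of $A$.

After setting $x'=x$, the monomials $\xi_1\cdots\xi_n$ for $n\le e$, and
$\xi_1\cdots\xi_e\eta^{(s)}$ for $s\ge1$, are cycles. Under $\gamma$ they
define classes in $\Hoch_*(A)$.

After setting $x'=0$, the complex becomes part of the acyclic closure of $k$
over $A$, and these monomials belong to a basis of it. The acyclic closure is a
minimal resolution by the theorem of Gulliksen and Schoeller
\cite[6.3.5]{Avr}. Since comparison maps are unique up to homotopy, our classes
have nonzero image in $\Hoch_*(A,k)=\Tor^A_*(k,k)$.
\end{proof}

\begin{theorem}\label{thm:nogaps}
For all $n$ and $w$ one has
\[
\dim_k\Hoch_n(A,M)_w\ge\dim_k\Tor^A_n(M,k)_w\,.
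\]
If $A$ is not a polynomial ring and $M\neq0$, then $\Hoch_n(A,M)\ne0$ for every
$n\ge0$.
\end{theorem}

\begin{proof}
The inequality follows from \ref{lem:family}(1) and \ref{prop:generic}. For the
second claim, shift weights so that the augmentation factors as $A\to M\to k$.
By \ref{lem:cycles}, the map $\Hoch_n(A,M)\to\Hoch_n(A,k)$ is nonzero for
special $n$. Suppose that $\Hoch_{n-1}(A,M)=0$ for some $n\ge1$. Then $n-1$ is
not special, so $n$ is. The inequality gives $\Tor^A_{n-1}(M,k)=0$, whence
$\Tor^A_n(M,k)=0$, that is, $H_n(\calc(A,M)_F)=0$. Now \ref{lem:family}(2),
applied to $\calc(A,M)\to\calc(A,k)$, gives a contradiction.
\end{proof}

\section{Invariant Forms for Fixed Point Free Groups}

\begin{sit}\label{sit:fpf}
In this section and the next, $k$ is algebraically closed, $V$ is a vector
space of dimension $d\ge2$, and $\Gamma\neq1$ is a finite subgroup of $GL(V)$
whose order is invertible in $k$. We assume that $\Gamma$ is {\em fixed point
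free}, meaning that it acts freely on $V\setminus\{0\}$. We set $S=k[V]$ and
$R=S^\Gamma$. As $\Gamma$ contains no pseudo-reflections, $R$ is not a
polynomial ring, by the Chevalley--Shephard--Todd theorem.

Differential forms are taken over $k$ and graded by giving weight $1$ to linear
functions and to their differentials. A form in $(\Omega^j_S)^\Gamma$ is called
{\em K\"ahler\/} if it comes from $\Omega^j_R$.
\end{sit}

\begin{sit}\label{sit:lift}
If $k$ has positive characteristic, $V$ lifts to a representation of $\Gamma$
over the ring of Witt vectors of $k$. The lift is fixed point free on the
generic fibre, since $\det(g-1)$ is a unit for $g\neq1$. Invariants are direct
summands and commute with base change. This will allow us to reduce to
characteristic zero.
\end{sit}

We use two classical facts on fixed point free groups, see
\cite[Thms.~18.1, 18.6]{Pas}. Their Sylow subgroups are cyclic or generalized
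quaternion. A nonsolvable one has, by a theorem of Zassenhaus, a subgroup of
index at most $2$ of the form $SL_2(\mathbb F_5)\times N$, where $N$ has cyclic
Sylow subgroups and order prime to $30$. The next lemma can also be read off
from the classification in \cite[Ch.~7]{Wol}.

\begin{lemma}\label{lem:blocks}
In characteristic zero there is a decomposition $V=\bigoplus_iV_i$ into
subspaces of dimension at most $2$ that are permuted by $\Gamma$. Each element
of prime order stabilizes every $V_i$.
\end{lemma}

\begin{proof}
If an element $g$ of prime order $p$ moved $V_i$, it would fix the nonzero
vector $v+gv+\cdots+g^{p-1}v$ for $0\neq v\in V_i$. This proves the last claim.

Every irreducible representation is induced from a primitive one, and fixed
point freeness is inherited. So it suffices to show that $\dim V\le2$ if $V$ is
irreducible and primitive. In that case normal subgroups of $\Gamma$ act
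isotypically, and abelian normal subgroups lie in the group $Z$ of scalars in
$\Gamma$. Moreover, let $N'\subseteq N''$ be normal in $\Gamma$ with $N''/N'$
cyclic. If $V$ is irreducible under $N''$, then it is so under $N'$. Indeed,
$\End_{N'}(V)$ is a matrix algebra on which a generator of $N''/N'$ acts by an
inner automorphism that fixes only the scalars.

Let $\Gamma$ be solvable, so that its Fitting subgroup $\Phi$ contains its own
centralizer. The cyclic Sylow subgroups of $\Phi$ lie in $Z$. A generalized
quaternion group of order at least $16$ has a noncentral characteristic cyclic
subgroup and so cannot occur. Hence either $\Phi=Z=\Gamma$ and $\dim V=1$, or
$\Phi=ZQ_8$ with $Q_8$ the quaternion group. In the latter case $\Gamma/\Phi$
embeds into $\Out(Q_8)$, the symmetric group on three letters. Two applications
of the remark above show that $V$ is irreducible under $\Phi$, hence under
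$Q_8$. So $\dim V=2$.

Let $\Gamma$ be nonsolvable. Then $V$ is irreducible under
$SL_2(\mathbb F_5)\times N$. The Fitting subgroup of the solvable group $N$ is
cyclic and normal in $\Gamma$, hence scalar, and therefore equal to $N$. So $V$
is a faithful irreducible representation of $SL_2(\mathbb F_5)$. Those of
dimension greater than $2$ are the third and fifth symmetric powers of a
two-dimensional one, and in them elements of order $3$ have fixed vectors.
\end{proof}

That not all invariant forms of top degree are K\"ahler is known from
\cite{Jam}. Here is a direct proof, based on an observation of Wiebe
\cite{Wie}.

\begin{lemma}\label{lem:top}
In characteristic zero, a nonzero form of least weight in $(\Omega^d_S)^\Gamma$
is not K\"ahler.
\end{lemma}

\begin{proof}
Let $I=R_{>0}S$. Homogeneous invariants that generate $I$ generate the algebra
$R$, so $I$ needs more than $d$ generators. Let $v_1,\dots,v_d$ be coordinates
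and $x_1,\dots,x_d\in R_{>0}$ homogeneous. By Euler's formula,
$x_i=\sum_la_{il}v_l$ with $a_{il}=|x_i|^{-1}\partial x_i/\partial v_l$. We
show that $\det(a_{il})\in I$.

As $I$ is primary to $\fn=S_{>0}$, we may work in $S_\fn$. By prime avoidance
there is a system of parameters $x_i'\in x_i+\fn I$, and we can write
$x_i'=\sum_la'_{il}v_l$ with $a'_{il}\equiv a_{il}\bmod I$. The element
$\det(a'_{il})$ generates the socle of the artinian Gorenstein ring
$S_\fn/(x')$, see \cite[\S2.3]{BHe}. The image of $I$ in this ring is nonzero,
so it contains the socle. Hence $\det(a_{il})\in I$.

It follows that every K\"ahler $d$--form lies in $(I\Omega^d_S)^\Gamma$, which
equals $R_{>0}\cdot(\Omega_S^d)^\Gamma$ by averaging. This submodule contains
no nonzero form of least weight.
\end{proof}

\begin{prop}\label{prop:forms}
In the situation of \ref{sit:fpf}, the map $\Omega^j_R\to(\Omega^j_S)^\Gamma$
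is not surjective for any $j$ with $1\le j\le d$.
\end{prop}

\begin{proof}
Its cokernel is that of
$r_0\otimes\cdots\otimes r_j\mapsto r_0\,\dd r_1\wedge\cdots\wedge\dd r_j$. Over
the Witt vectors this is, in each weight, a map of finite free modules. If it
is surjective on the special fibre, it is so on the generic one. By
\ref{sit:lift} we may thus assume characteristic zero.

Decompose $V$ as in \ref{lem:blocks}. Choose a sum $U$ of some of the $V_i$
whose dimension $u$ satisfies $u\ge2$ and $u\in\{j,j+1\}$. For $j=1$, take one
plane or, if there is none, two lines. For $j\ge2$, add summands until the
dimension first reaches $j$. The stabilizer $\Delta\subseteq\Gamma$ of $U$ is
fixed point free on $U$, and $\Delta\neq1$ by \ref{lem:blocks}. Lemma
\ref{lem:top}, applied to $(\Delta,U)$, provides a homogeneous
$\Delta$--invariant $u$--form $\beta$ on $U$ that is not K\"ahler.

The projection $p\colon V\to U$ along the other summands is
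$\Delta$--equivariant, so we can form the invariant
\[
\tilde\beta=\sum_{g\in\Gamma/\Delta}g(p^*\beta)\,.
\]
For $g\notin\Delta$, the form $g(p^*\beta)$ is pulled back from the
$u$--dimensional space $gU$, along a projection that kills some
$V_i\subseteq U$. It therefore restricts to zero on $U$. Thus
$\tilde\beta|_U=\beta$.

Restriction to $U$ maps $R$ into $k[U]^\Delta$, hence K\"ahler forms to
K\"ahler forms. If $u=j$, this shows that $\tilde\beta$ is not K\"ahler. If
$u=j+1$, let $\iota$ denote contraction with the Euler vector field. Were the
invariant $j$--form $\iota\tilde\beta$ K\"ahler, so would be its restriction
$\iota\beta$, and then also $\dd\iota\beta=|\beta|\,\beta$. This contradicts
the choice of $\beta$.
\end{proof}

\section{Invariant Rings: Isolated Singularities}

We keep the notation of \ref{sit:fpf}. Here $\fb=S_{>0}$ and $c=d$. Let $\chi$
be the one-dimensional representation $\bigwedge^dV^*$, placed in weight zero,
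and set $M=(S\otimes\chi)^\Gamma$. By Watanabe's theorem, see
\cite[\S6.4]{BHe}, this is the canonical module of the Cohen--Macaulay ring
$R$, and it is free if and only if $\Gamma\subseteq SL(V)$.

\begin{lemma}\label{lem:dual}
For $j\ge1$, the vector space $D^{d+j-1}(R)$ is dual to
$H_j((Q\otimes\chi)^\Gamma)$.
\end{lemma}

\begin{proof}
The modules $H_j(Q)$ are finitely generated, hence of finite length by
\ref{lem:Q}. For a module $N$ of finite length, $\Ext^p_S(N,S)=0$ if $p\neq d$,
and local duality gives an equivariant isomorphism
$\Ext^d_S(N,S)\cong\Hom_k(N\otimes\chi,k)$. So \eqref{eq:ss} degenerates, and
$E^{d+j}$ is dual to $H_j(Q)\otimes\chi$. Now apply \ref{cor:split}.
\end{proof}

\begin{theorem}\label{thm:isolated}
In the situation of \ref{sit:fpf}, one has $D^i(R)\neq0$ for every $i\ge d$. If
$\Gamma\not\subseteq SL(V)$, then even
\[
\dim_kD^i(R)\ge\dim_k\Ext^i_R(k,R)>0\quad\text{for $i\ge d$.}
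\]
\end{theorem}

\begin{proof}
With the twisted complexes of \ref{sit:twist}, form the family
\[
\calq=\operatorname{cone}\bigl(\calc(R,M)\to
(\calc(S,S)\otimes\chi)^\Gamma\bigr)\,.
\]
Its special fibre is $\overline\calq=(Q\otimes\chi)^\Gamma$. By \ref{lem:dual}
we have to bound $H_j(\overline\calq)$ from below for $j=i-d+1\ge1$. By
\ref{prop:generic}, the generic fibre of the target
$(\calc(S,S)\otimes\chi)^\Gamma$ has homology $F\otimes\chi^\Gamma$,
concentrated in degree and weight zero.

Suppose first that $\chi$ is nontrivial. Then $\chi^\Gamma=0$, so
$H_j(\calq_F)\cong F\otimes\Tor^R_{j-1}(M,k)$, and \ref{lem:family}(1) gives
\[
\dim_kH_j(\overline\calq)\ge\dim_k\Tor^R_{j-1}(M,k)=\dim_k\Ext^{d+j-1}_R(k,R)\,.
\]
The equality is the usual duality between the Betti numbers of the canonical
module and the Bass numbers of the ring. These numbers are all positive, since
a nonfree maximal Cohen--Macaulay module has infinite projective dimension.

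Now let $\chi$ be trivial. Then $M=R$, and $\calq_F$ is acyclic by
\ref{prop:generic}. We have the exact sequence
\begin{equation}\label{eq:cone}
\Hoch_j(R)\to\Hoch_j(S)^\Gamma\to H_j(\overline\calq)\to\Hoch_{j-1}(R)
\to\Hoch_{j-1}(S)^\Gamma\,.
\end{equation}

Consider the degrees $j>d$. Let $n>d$ be special for $R$. As $\Hoch_n(S)=0$,
the map $H_{n+1}(\overline\calq)\to\Hoch_n(R)$ is surjective. By
\ref{lem:cycles}, the composite morphism
\[
\calq\to\calc(R,R)[1]\to\calc(R,k)[1]
\]
is therefore nonzero on $H_{n+1}(\overline\calq)$. In particular
$H_{n+1}(\overline\calq)\ne0$, and \ref{lem:family}(2) shows that
$H_n(\overline\calq)\neq0$ too. The embedding dimension of $R$ exceeds $d$, so
every $j>d$ equals $n$ or $n+1$ for such an $n$.

It remains to treat $1\le j\le d$. In characteristic zero, the natural map
$\Hoch_j(A)\to\Omega^j_A$, given by
$a_0\otimes\cdots\otimes a_j\mapsto a_0\,\dd a_1\wedge\cdots\wedge\dd a_j$, is
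bijective for $A=S$, see \cite[1.3.15, 3.2.2]{Lod}. It sends the image of
$\Hoch_j(R)$ to K\"ahler forms. By \ref{prop:forms}, the first map in
\eqref{eq:cone} is not surjective, whence $H_j(Q^\Gamma)\neq0$. In positive
characteristic, the complex $Q^\Gamma$ of the lift \ref{sit:lift} is a family
over the Witt vectors. Its generic fibre has nonzero homology in degree $j$, as
just shown, and \ref{lem:family}(1) completes the proof.
\end{proof}

\section{Invariant Rings: The Smooth Case}

From now on, $S$ is a smooth algebra of finite type over a field $K$, with a
tame action of the finite group $G$, and $X=\Spec S$. The number $c$ is then
the codimension of $V(\fb)=\bigcup_{g\ne1}X^g$. We pass to the linear case by a
standard slice argument.

\begin{lemma}\label{lem:slice}
Let $K$ be algebraically closed, and let $x\in X$ be a closed point with
stabilizer $\Gamma$ and tangent space $T$.
\begin{enumerate}
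\item The order of $\Gamma$ is invertible in $K$, and $X/G$ at the image of $x$
and $T/\Gamma$ at the origin have a common \'etale neighbourhood.
\item If $1\le c<\infty$, one can choose $x$ so that $\Gamma\neq1$ and
$T/\Gamma=V/\Gamma\times\bbba^m$, where $\dim V=c$ and $\Gamma$ is fixed point
free on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of $1=\sum_gg(s_0)$ at $x$ is a multiple of $|\Gamma|$, so $|\Gamma|$
is invertible. An equivariant section of $\fm_x\to\fm_x/\fm_x^2$ defines an
equivariant morphism $X\to T$ that is \'etale at $x$. Both maps in
$X/G\leftarrow X/\Gamma\to T/\Gamma$ then induce isomorphisms of the relevant
complete local rings. This proves (1).

For (2), let $Y$ be an irreducible component of $V(\fb)$ of codimension $c$.
Choose $x\in Y$ outside all components other than $Y$ of all the $X^g$ with
$g\neq1$. Then $\Gamma\neq1$. For $1\neq g\in\Gamma$, the scheme $X^g$ is
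smooth at $x$ with tangent space $T^g$, and it coincides with $Y$ near $x$. So
$T^g=T_xY$ for all these $g$, and we take for $V$ an invariant complement.
\end{proof}

\begin{sit}\label{sit:local}
Let $A\to A'$ be an \'etale homomorphism of reduced algebras of finite type
over $K$. By \eqref{eq:etale}, the map $A'\otimes_AC(A,A)\to C(A',A')$ is a
quasiisomorphism of complexes of projective modules, and the homology modules
are finitely generated. Dualizing gives
$A'\otimes_A\Hoch^i(A)\cong\Hoch^i(A')$, and hence
$A'\otimes_AD^i(A)\cong D^i(A')$. Furthermore, by the K\"unneth formula,
$D^i(A)[z_1,\dots,z_m]$ is a direct summand of $D^i(A[z_1,\dots,z_m])$.
\end{sit}

We can now determine, in every degree, whether Hochschild cohomology commutes
with taking invariants.

\begin{theorem}\label{thm:main}
Let a finite group $G$ act tamely on a smooth algebra $S$ of finite type over a
field $K$, with $R=S^G$ and $2\le c<\infty$. Then
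\[
\Hoch^i(R)\cong\Hoch^i(S)^G\oplus D^i(R)\quad\text{for all $i\ge0$,}
\]
and the following conditions are equivalent:
\begin{enumerate}
\item $i\le c-1$;
\item $\rho^i\colon\Hoch^i(S)^G\to\Hoch^i(R)$ is bijective;
\item the $R$--modules $\Hoch^i(S)^G$ and $\Hoch^i(R)$ are isomorphic;
\item $D^i(R)=0$.
\end{enumerate}
The first nonzero torsion module is $D^c(R)\cong\Ext^c_S(\Omega_{S/R},S)^G$.
\end{theorem}

\begin{proof}
The decomposition is \ref{cor:split}. It shows that (2), (3) and (4) are
equivalent, as $\Hoch^i(S)^G$ is torsion free. The formula for $D^c(R)$ follows
from \ref{cor:split} and the computation of $E^{c+1}$ in \ref{prop:restrict}.
That (1) implies (2) is \ref{thm:general}.

It remains to show that $\rho^i$ is not surjective for $i\ge c$. The modules
involved are $\Ext$--modules of finite modules over noetherian enveloping
algebras, so they commute with extension of the ground field. We may thus take
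$K$ algebraically closed. Choose $x$ as in \ref{lem:slice}(2). By
\ref{thm:isolated}, the module $D^i(K[V]^\Gamma)$ is nonzero, and it is
supported at the origin. By \ref{sit:local}, the module $D^i(R)$ is nonzero at
the image of $x$.
\end{proof}

The first consequence concerns the tangent cohomology $T^i_R=T^i(R/K,R)$. The
vanishing statement in it is essentially that of \cite{Sch}; the point is that
its range can never be extended.

\begin{cor}
Under the assumptions of \ref{thm:main}, one has $T^i_R=0$ for
$1\le i\le c-2$, whereas $T^{c-1}_R\cong D^c(R)\ne0$.
\end{cor}

\begin{proof}
As $S$ is smooth, the Jacobi--Zariski sequence of $K\to R\to S$ gives
\[
T^i_R\cong T^i(R/K,S)^G\cong T^{i+1}(S/R,S)^G\quad\text{for $i\ge1$.}
\]
The cotangent complex of $S$ over $R$ has homology supported in $V(\fb)$, with
$H_0=\Omega_{S/R}$. The argument of \ref{prop:restrict} shows that
$T^n(S/R,S)$ vanishes for $n<c$ and equals $\Ext^c_S(\Omega_{S/R},S)$ for
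$n=c$.
\end{proof}

The second consequence allows pseudo-reflections. Its part (2) is the answer to
Fogarty's question for finite groups.

\begin{cor}
Let $K$ be algebraically closed, and let $G$ act tamely and faithfully on a
smooth domain $S$ of finite type over $K$. Suppose that $R=S^G$ is not smooth,
and let $s$ be the codimension of its singular locus.
\begin{enumerate}
\item The module $\Hoch^i(R)$ is torsion free if and only if $i<s$.
\item The map $\Omega^j_R\to(\Omega^j_S)^G$ is not surjective for any $j$ with
$1\le j\le\dim S$.
\end{enumerate}
\end{cor}

\begin{proof}
The module $(\Omega^j_S)^G$ is reflexive. It agrees with $\Omega^j_R$ in
codimension one, as one sees from \ref{lem:slice}(1) and the case of a cyclic
group acting on a single coordinate. So it is the bidual of $\Omega_R^j$, and
both assertions can be checked \'etale locally on $\Spec R$.

By \ref{lem:slice}(1) we may replace $X/G$ by $T/\Gamma$. Note that the modules
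in question are then graded, so that they vanish if they do so at the origin.
Let $\Gamma_0\subseteq\Gamma$ be generated by the pseudo-reflections. Then
$T/\Gamma_0$ is smooth. The group $\Gamma/\Gamma_0$ acts on it freely in
codimension one, because the inertia group of a prime divisor is the image of
the inertia group of a prime divisor of $T$, and the latter lies in $\Gamma_0$.
Hence we may assume that $c\ge2$.

Now no stabilizer contains a pseudo-reflection, so the singular locus is the
image of $V(\fb)$, and $s=c$. Thus (1) follows from \ref{thm:main}. For (2),
pass to the model $V/\Gamma\times\bbba^m$ of \ref{lem:slice}(2), and put
$a=\min(j,c)$, so that $j-a\le m$. The map in question has as a direct summand
the tensor product of $\Omega^a_{K[V]^\Gamma}\to(\Omega^a_{K[V]})^\Gamma$ with
the nonzero module of $(j-a)$--forms on $\bbba^m$. This summand is not
surjective by \ref{prop:forms}.
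\end{proof}

The simplest quotient singularities illustrate both cases of
\ref{thm:isolated}.

\begin{example}
Let $G=\{\pm1\}$ act on $S=K[v_1,\dots,v_d]$, with $d\ge2$ and
$\operatorname{char}K\neq2$. The module $\Omega_{S/R}$ is the quotient of
$\Omega_{S/K}$ by the relations $v_i\,\dd v_j=-v_j\,\dd v_i$. Modulo these,
$v_lv_i\,\dd v_j$ is symmetric in $l,i$ and skew in $i,j$, hence zero. So
$\Omega_{S/R}$ is $V^*$ in weight $1$, is $\bigwedge^2V^*$ in weight $2$, and
vanishes beyond. By \ref{lem:dual},
\[
\dim_KD^d(R)=
\begin{cases}
\binom d2&\text{if $d$ is even,}\\
d&\text{if $d$ is odd.}
\end{cases}
\]
For even $d$, the ring $R$ is Gorenstein, and the torsion is dual to the space
of non-K\"ahler invariant forms $v_i\,\dd v_j-v_j\,\dd v_i$. For odd $d$, the
canonical module of $R$ has $d$ generators, so the bound by Bass numbers in
\ref{thm:isolated} is an equality for $i=d$.
\end{example}

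\end{document}
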